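# Row and Column Partitions by Elimination: Short Proofs for the Ordinary Least Squares Interpolator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Song, Ding and Sekhon extended several classical identities for ordinary least squares (OLS) to regressions with more covariates than observations. Their leave-$k$-out theorem is proved through a perturbation identity for the pseudoinverse, and their Frisch–Waugh–Lovell theorem through the explicit inverse of a Karush–Kuhn–Tucker matrix. We show that both theorems are instances of one elementary proposition, proved by minimizing over two blocks of coefficients in each of the two possible orders. The argument needs only the Pythagorean theorem and the definition of the pseudoinverse. It covers the classical and high-dimensional regimes together, and it explains a matrix identity that the original paper left uninterpreted. We also give short proofs of that paper's three other main theorems.

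**Keywords:** Frisch–Waugh–Lovell theorem; indicator variables; leave-$k$-out; minimum-norm interpolation.

## 1 Introduction

### 1.1 Recent work on the OLS interpolator

Models that fit their training data exactly can still predict well, and minimum $\ell_2$-norm least squares is a standard setting in which to study this (Hastie et al., 2022). To use the estimator for inference, one must also know how its coefficients respond when observations are deleted, covariates are omitted, or some coefficients are exempted from regularization.

Shen et al. (2023), henceforth SSDS, answer these questions with exact formulas. They list five main theorems, two of which carry most of the technical weight. One is the leave-$k$-out theorem, their first primary result. The other is the Frisch–Waugh–Lovell (FWL) theorem, on which Yang and Shen (2024) build a theory of partial regularization. The two proofs in SSDS use unrelated tools, and we know of no later simplification of either.

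### 1.2 Contributions

We derive both theorems from Proposition 2.2 below. Table 1 compares the arguments.

*Algebraic results.*

(a) *Leave-$k$-out formulas.* Deleting an observation has the same effect as giving it an unregularized indicator column. With this choice of columns, the proposition becomes the leave-$k$-out theorem.

(b) *FWL theorem.* With the two blocks of the design as columns, the proposition becomes the FWL theorem. No multipliers or block inverses are needed.

(c) *Omitted variable bias formula.* A single elimination step proves this formula for designs of any rank.

*Stochastic results.* We include the Gauss–Markov and variance estimation theorems so that all five results are covered. Their original proofs are already elementary, and we only condense them.

**Table 1.** Comparison of proofs. Numbering for SSDS follows the version with the title given in the references.

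| Result | In SSDS | Tools used there | Tools used here |
|---|---|---|---|
| Theorem 3.1 | Theorem 3.1 | Perturbation identity (Stewart, 1977), block pseudoinverse, dimension count | Proposition 2.2 |
| Theorem 4.1 | Theorem 4.4, Remark 4.5 | Lagrangian, inverse of a $3\times3$ block matrix by two Schur complements | Proposition 2.2 |
| Theorem 4.2 | Theorem 4.6 | Interpolation, block multiplication | One elimination step |
| Theorem 5.1 | Theorems 5.4, B.1 | Parametrization of one-sided inverses | One projection per regime |
| Theorem 5.2 | Theorem 5.7 | Mean of a quadratic form | The same |

*Remark 1.1 (Attribution).* The theorems in Sections 3–5 are due to SSDS or are classical. Elimination and indicator columns are also old devices, credited where they appear. Our contribution is to use them to reduce the high-dimensional row and column theorems to one short argument. The full proof of those two theorems consists of Sections 2, A.1 and B.1, and it invokes no result of SSDS.

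### 1.3 Notation

Write $[n]=\{1,\dots,n\}$. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $e_i$ is the $i$-th standard basis vector. Subscripts select rows and columns, with $\star$ selecting all of them. Empty blocks contribute zero. For a square matrix $M$, $\operatorname{diag}(M)$ is its diagonal part.

If $M=UDV^\top$ is a compact singular value decomposition, the pseudoinverse is $M^\dagger=VD^{-1}U^\top$. Thus $M^\dagger$ takes values in $\operatorname{rowsp}(M)$. The matrices $P_M=MM^\dagger$ and $M^\dagger M$ are the orthogonal projections onto $\operatorname{colsp}(M)$ and $\operatorname{rowsp}(M)$. We set $P_M^\perp=I-P_M$.

## 2 The ordinary least squares (OLS) estimator

### 2.1 The minimum-norm estimator

Let $\mathcal S(M,z)$ be the set of minimizers of $\|z-Mv\|$ over $v$. The Pythagorean identity $\|z-Mv\|^2=\|P_M^\perp z\|^2+\|P_Mz-Mv\|^2$ gives

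$$
\min_v\|z-Mv\|=\|P_M^\perp z\|,\qquad
\mathcal S(M,z)=\{v:Mv=P_Mz\}=M^\dagger z+\ker M. \tag{1}
$$

Every minimizer therefore has residual $P_M^\perp z$ and satisfies the normal equations $M^\top Mv=M^\top z$. Since $M^\dagger z\perp\ker M$, the vector $M^\dagger z$ is the unique shortest minimizer (Penrose, 1956).

For covariates $X\in\mathbb R^{n\times p}$ and responses $y\in\mathbb R^n$, write $\hat\beta=X^\dagger y$ and $\hat\varepsilon=P_X^\perp y$. We distinguish the same two regimes as SSDS.

- *Classical:* $n>p$ and $\operatorname{rank}X=p$. The least squares solution is unique.
- *High-dimensional:* $n\le p$ and $\operatorname{rank}X=n$. Here $XX^\dagger=I_n$, so $X\hat\beta=y$. We write $G_X=(XX^\top)^{-1}=(X^\dagger)^\top X^\dagger$.

### 2.2 Elimination in two orders

Let $W$ and $T$ be any matrices with $n$ rows.

**Definition 2.1.** A pair $(u,v)$ is *optimal* if it minimizes $\|y-Wu-Tv\|$. A *partially regularized fit* of $y$ on $(W,T)$ is an optimal pair whose first component has the smallest norm.

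Such a fit exists because the first components of optimal pairs form a nonempty affine set.

**Proposition 2.2.** *Every partially regularized fit $(a,b)$ of $y$ on $(W,T)$ satisfies*

$$
a=(P_T^\perp W)^\dagger P_T^\perp y=W^\dagger y-W^\dagger Tb, \tag{2}
$$

$$
b\in\mathcal S(P_W^\perp T,\,P_W^\perp y). \tag{3}
$$

*If $W$ has full row rank, then also*

$$
b\in\mathcal S(W^\dagger T,\,W^\dagger y),\qquad a=P^\perp_{W^\dagger T}\,W^\dagger y. \tag{4}
$$

*Proof.* First eliminate $v$. By (1), the minimum of $\|y-Wu-Tv\|$ over $v$ is $\|P_T^\perp(y-Wu)\|$. The vectors $u$ that occur in optimal pairs therefore form exactly the set $\mathcal S(P_T^\perp W,P_T^\perp y)$. Its shortest element is $a$, which gives the first equality in (2).

Now eliminate $u$ instead. By the same reasoning, the vectors $v$ that occur in optimal pairs form the set in (3). For any such $v$, the pair $(u,v)$ is optimal exactly when $u\in\mathcal S(W,y-Tv)$, and the shortest such $u$ is $W^\dagger(y-Tv)$. Taking $v=b$ completes (2).

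If $W$ has full row rank, then $P_W^\perp=0$, so every $v$ occurs. The minimality of $\|a\|$ then gives

$$
\|W^\dagger y-W^\dagger Tb\|=\|a\|\le\|W^\dagger y-W^\dagger Tv\|\qquad\text{for all }v.
$$

Thus $b$ is a least squares coefficient for $W^\dagger y$ on $W^\dagger T$, and $a$ is the residual. This is (4). ∎

Eliminating one block of unknowns is the principle behind variable projection (Golub and Pereyra, 1973). The problem in Definition 2.1 also predates the interpolation literature, and we claim no novelty for its solution formulas. Paige (1979) formulates generalized least squares as minimizing $\|u\|$ subject to $y=Wu+Tv$. For square invertible $W$, the equivalence of that problem with the regression in (4) is standard (Anderson et al., 1999). Eldén (1982) and Prószyński and Sosnowski (1995) study least squares solutions of minimum seminorm in general.

## 3 Row-partitioned regression

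### 3.1 Setting

Fix a nonempty set $\mathcal I\subseteq[n]$ of retained observations, with complement $\mathcal I^c$. Define

$$
\hat\beta^{(\mathcal I)}=(X_{\mathcal I,\star})^\dagger y_{\mathcal I},\qquad
E=(I_n)_{\star,\mathcal I^c},\qquad
B=X^\dagger E=(X^\dagger)_{\star,\mathcal I^c}.
$$

The first is the estimator computed from the subsample. The columns of $E$ are the indicators of the deleted observations.

### 3.2 Row-subsampled OLS

**Theorem 3.1 (Leave-$k$-out formulas).**

(a) *Classical: Whenever the displayed inverse exists,*

$$
\hat\beta^{(\mathcal I)}=\hat\beta-B\,\big\{(P_X^\perp)_{\mathcal I^c,\mathcal I^c}\big\}^{-1}\hat\varepsilon_{\mathcal I^c}. \tag{5}
$$

(b) *High-dimensional:*

$$
\hat\beta^{(\mathcal I)}=(X_{\mathcal I,\star})^\dagger X_{\mathcal I,\star}\,\hat\beta=(I_p-BB^\dagger)\,\hat\beta. \tag{6}
$$

The invertibility condition in (a) is implicit in the original statement, since (5) is undefined without it.

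Section A.1 obtains the theorem by taking $(W,T)=(X,E)$ in Proposition 2.2. Representing missing observations by indicator covariates goes back to Bartlett (1937). Combining that device with the classical FWL theorem is a textbook route to the single-deletion case of (5) (Davidson and MacKinnon, 2004, Chapter 2). The device continues to work under interpolation, provided the indicator coefficients are left out of the norm.

### 3.3 Leave-one-out configuration

Write $\hat\beta^{(\sim i)}$ for the estimator with $\mathcal I^c=\{i\}$, and let $\tilde\varepsilon_i=y_i-X_{i,\star}\hat\beta^{(\sim i)}$ be its prediction residual.

**Corollary 3.2.** *We have $\hat\beta^{(\sim i)}=\hat\beta-\tilde\varepsilon_iX^\dagger e_i$ and $\tilde\varepsilon=[\operatorname{diag}(K)]^{-1}Ky$, with $K$ as follows.*

(a) *Classical: $K=P_X^\perp$, provided its diagonal entries are nonzero.*

(b) *High-dimensional: $K=G_X$.*

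Hastie et al. (2022, Section 7.2) obtain the residual formula in (b) as a limit of ridge regression. Dubrule (1983) and Ginsbourger and Schärer (2021) give versions for kriging. In the present approach, the residual formula in each regime is the normal equation for one indicator coefficient.

## 4 Column-partitioned regression

### 4.1 Setting

Fix a nonempty set $\mathcal J\subseteq[p]$, and put $W=X_{\star,\mathcal J}$ and $T=X_{\star,\mathcal J^c}$. Let $\hat\beta^{[\mathcal J]}$ minimize $\|\beta_{\mathcal J}\|$ over $\beta\in\mathcal S(X,y)$. Its two blocks form a partially regularized fit of $y$ on $(W,T)$.

### 4.2 Partially regularized OLS

**Theorem 4.1 (FWL theorem).** *In both regimes,*

$$
\hat\beta^{[\mathcal J]}_{\mathcal J}=(P_T^\perp W)^\dagger P_T^\perp y. \tag{7}
$$

(a) *Classical:*

$$
\hat\beta^{[\mathcal J]}_{\mathcal J^c}=(P_W^\perp T)^\dagger P_W^\perp y. \tag{8}
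$$

(b) *High-dimensional: If $W$ has full row rank and $T$ has full column rank, then*

$$
\hat\beta^{[\mathcal J]}_{\mathcal J^c}=(W^\dagger T)^\dagger W^\dagger y,\qquad
\hat\beta^{[\mathcal J]}_{\mathcal J}=P_{W^\top}P^\perp_{W^\dagger T}W^\dagger y. \tag{9}
$$

The classical statement is due to Frisch and Waugh (1933) and Lovell (1963). Our derivation of (7) is close to that of SSDS. The saving is in (9), which they obtain by inverting the Karush–Kuhn–Tucker matrix.

Proposition 2.2 also shows why (8) and (9) differ. In the classical regime, the requirement of best fit (3) already determines the coefficients of $T$. When $W$ has full row rank, that requirement is vacuous, and the requirement of least norm (4) determines them instead.

*Remark (Two expressions for the regularized block).* In their Remark 4.5, SSDS note that the two expressions for $\hat\beta^{[\mathcal J]}_{\mathcal J}$ must agree, and they leave the interpretation open. By (2) and (4), every $W$ of full row rank and every $T$ satisfy

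$$
(P_T^\perp W)^\dagger P_T^\perp=P^\perp_{W^\dagger T}W^\dagger. \tag{10}
$$

Both sides map $y$ to the shortest $u$ with $Wu\in y+\operatorname{colsp}(T)$. The left side discards the directions of $T$ and then interpolates. The right side interpolates and then discards the corresponding coefficient directions, which are those of $W^\dagger T$. For $(W,T)=(X,E)$, identity (10) is the leave-$k$-out formula $\hat\beta^{(\mathcal I)}=P_B^\perp\hat\beta$.

### 4.3 Column-subsampled OLS

Let $\gamma\in\mathcal S(X,y)$ and $\alpha\in\mathcal S(W,y)$ solve the long and short regressions. Let $\Delta$ minimize $\|T-W\Delta\|_F$.

**Theorem 4.2 (Omitted variable bias formula).** *For $X$ of any rank and all such solutions,*

$$
W\alpha=W(\gamma_{\mathcal J}+\Delta\gamma_{\mathcal J^c}). \tag{11}
$$

*If all three solutions have minimum norm, then*

$$
\alpha=\gamma_{\mathcal J}+\Delta\gamma_{\mathcal J^c}. \tag{12}
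$$

In the classical regime the three solutions are unique, so (12) always holds and is Cochran's formula. The high-dimensional statement of SSDS is the case in which $W$ has full row rank and $T$ has full column rank.

## 5 Statistical results

### 5.1 Setting

Suppose $y=X\beta+\varepsilon$, with $X$ and $\beta$ fixed, $\mathbb E\varepsilon=0$ and $\operatorname{Cov}(\varepsilon)=\Sigma$. Let $\tilde\beta=Ly$ for a fixed matrix $L$.

### 5.2 The Gauss–Markov theorem

**Theorem 5.1.**

(a) *Classical: If $\Sigma=\sigma^2I_n$ and $\mathbb E\tilde\beta=\beta$ for all $\beta$, then $\operatorname{Cov}(\tilde\beta)-\operatorname{Cov}(\hat\beta)$ is positive semidefinite.*

(b) *High-dimensional: Let $\Sigma$ be arbitrary, and suppose $\mathbb E[X\tilde\beta]=X\beta$ for all $\beta$.*

- (i) *For $v=X^\top c$, both $v^\top\hat\beta$ and $v^\top\tilde\beta$ have variance $c^\top\Sigma c$.*
- (ii) *For $w\perp\operatorname{rowsp}(X)$, we have $0=\operatorname{Var}(w^\top\hat\beta)\le\operatorname{Var}(w^\top\tilde\beta)$. Equality holds for every such $w$ exactly when $\operatorname{rowsp}(L-X^\dagger)\subseteq\ker\Sigma$.*

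When $\Sigma=\sigma^2I_n$ with $\sigma>0$, the last condition says that $L=X^\dagger$.

### 5.3 Homoskedastic variance estimation

With $K$ as in Corollary 3.2, put $R=[\operatorname{diag}(K)]^{-1}K$ and $\hat\sigma^2=\|\tilde\varepsilon\|^2/\|R\|_F^2$.

**Theorem 5.2.** *Suppose $\Sigma=\sigma^2I_n$.*

(a) *Classical: $\mathbb E\hat\sigma^2=\sigma^2$.*

(b) *High-dimensional: $\mathbb E\hat\sigma^2=\sigma^2+\|\mathbb E\tilde\varepsilon\|^2/\|R\|_F^2$.*

## 6 Conclusion

The leave-$k$-out and FWL theorems describe the same least squares problem, in which one block of coefficients is left out of the norm. That block belongs to indicator columns in the first theorem and to observed covariates in the second. Eliminating the two blocks in either order gives the formulas of both theorems in both regimes.

---

# Supplementary Material

Sections A, B and C prove the statements of Sections 3, 4 and 5.

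## A Deferred proofs from Section 3

### A.1 Proof of Theorem 3.1

Let $(a,b)$ be a partially regularized fit of $y$ on $(X,E)$. The projection $P_E^\perp$ sets the coordinates in $\mathcal I^c$ to zero, so $\|P_E^\perp(y-Xu)\|=\|y_{\mathcal I}-X_{\mathcal I,\star}u\|$ for all $u$. The two sides have the same shortest minimizer, and (2) becomes

$$
a=\hat\beta^{(\mathcal I)}=\hat\beta-Bb. \tag{13}
$$

(a) The normal equations for (3) are $E^\top P_X^\perp Eb=E^\top P_X^\perp y$, that is,

$$
(P_X^\perp)_{\mathcal I^c,\mathcal I^c}\,b=\hat\varepsilon_{\mathcal I^c}. \tag{14}
$$

Solving for $b$ and substituting in (13) gives (5).

(b) Interpolation gives $y_{\mathcal I}=X_{\mathcal I,\star}\hat\beta$, and applying $(X_{\mathcal I,\star})^\dagger$ yields the first formula in (6). The second is $a=P_B^\perp\hat\beta$, which is (4). ∎

### A.2 A direct proof of Theorem 3.1(b)

A reader who wants only (6) can bypass Proposition 2.2. Put $A=X_{\mathcal I,\star}$ and $a=A^\dagger y_{\mathcal I}$. From $XX^\dagger=I_n$ we read off $A\hat\beta=y_{\mathcal I}$ and $AB=0$. The first relation gives $a=A^\dagger A\hat\beta$ and $Aa=y_{\mathcal I}$. Since $a\in\operatorname{rowsp}(A)\subseteq\operatorname{rowsp}(X)$,

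$$
\hat\beta-a=X^\dagger(y-Xa)=B\,(y-Xa)_{\mathcal I^c}\in\operatorname{colsp}(B).
$$

The relation $AB=0$ gives $a\perp\operatorname{colsp}(B)$. Hence $a=P_B^\perp\hat\beta$. ∎

### A.3 Proof of Corollary 3.2

Take $E=e_i$ in Section A.1. The scalar $b$ minimizes $\|y-Xa-e_ib\|$, so $b=y_i-X_{i,\star}a=\tilde\varepsilon_i$. The coefficient formula is then (13).

In the classical regime, (14) reads $(P_X^\perp)_{ii}\,b=(P_X^\perp y)_i$. In the high-dimensional regime, the normal equation for (4) is $B^\top Bb=B^\top X^\dagger y$, which reads $(G_X)_{ii}\,b=(G_Xy)_i$. Here $(G_X)_{ii}>0$ because $G_X$ is positive definite. Dividing by $K_{ii}$ finishes both cases. ∎

## B Deferred proofs from Section 4

### B.1 Proof of Theorem 4.1

Apply Proposition 2.2 to $(a,b)=(\hat\beta^{[\mathcal J]}_{\mathcal J},\hat\beta^{[\mathcal J]}_{\mathcal J^c})$. Formula (7) is the first equality in (2).

(a) The optimal pair is unique, so $(b,a)$ is also a partially regularized fit on $(T,W)$. Applying (2) to it gives (8).

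(b) Since $W(W^\dagger T)=T$ has trivial kernel, so does $W^\dagger T$. By (1), the set in (4) is then the single point $(W^\dagger T)^\dagger W^\dagger y$. The formula for $a$ follows from (4), because $a\in\operatorname{rowsp}(W)$ by (2) and hence $P_{W^\top}a=a$. ∎

### B.2 Proof of Theorem 4.2

With $\gamma_{\mathcal J^c}$ held fixed, the optimal choices for the other block form the set $\mathcal S(W,y-T\gamma_{\mathcal J^c})$. Apply (1) to this regression, to the short regression, and to the regression of each column of $T$ on $W$. This gives

$$
W\gamma_{\mathcal J}=P_Wy-P_WT\gamma_{\mathcal J^c}=W\alpha-W\Delta\gamma_{\mathcal J^c},
$$

which is (11).

If $\gamma$ has minimum norm, then $\gamma_{\mathcal J}$ must be the shortest element of that set, so $\gamma_{\mathcal J}=W^\dagger y-W^\dagger T\gamma_{\mathcal J^c}$. The other two minimum-norm solutions are $\alpha=W^\dagger y$ and $\Delta=W^\dagger T$, and (12) follows. ∎

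## C Deferred proofs from Section 5

### C.1 Proof of Theorem 5.1

(a) Unbiasedness means $LX=I_p$, so $X^\dagger=LXX^\dagger=LP_X$. Hence

$$
\operatorname{Cov}(\tilde\beta)-\operatorname{Cov}(\hat\beta)=\sigma^2(LL^\top-LP_XL^\top)=\sigma^2LP_X^\perp L^\top,
$$

which is positive semidefinite.

(b) The hypothesis means $XLX=X$. Multiplying on the right by $X^\dagger$ gives $XL=I_n$. For $v=X^\top c$, we therefore have $v^\top\tilde\beta=c^\top y=v^\top\hat\beta$, which proves (i).

The vectors orthogonal to $\operatorname{rowsp}(X)$ are $w=(I_p-X^\dagger X)z$ with $z\in\mathbb R^p$. For these, $w^\top X^\dagger=0$ and $w^\top L=z^\top(L-X^\dagger)$. Thus $w^\top\hat\beta=0$ and

$$
\operatorname{Var}(w^\top\tilde\beta)=\|\Sigma^{1/2}(L-X^\dagger)^\top z\|^2.
$$

This vanishes for all $z$ exactly when $\operatorname{rowsp}(L-X^\dagger)\subseteq\ker\Sigma$, which proves (ii). ∎

### C.2 Proof of Theorem 5.2

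By Corollary 3.2, $\tilde\varepsilon=Ry$, and $R\neq0$ because its diagonal entries equal one. Therefore

$$
\mathbb E\|\tilde\varepsilon\|^2=\|\mathbb E\tilde\varepsilon\|^2+\operatorname{tr}\operatorname{Cov}(Ry)=\|\mathbb E\tilde\varepsilon\|^2+\sigma^2\|R\|_F^2.
$$

Dividing by $\|R\|_F^2$ gives (b). In the classical regime, $P_X^\perp X=0$ implies $\mathbb E\tilde\varepsilon=RX\beta=0$, which gives (a). ∎
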